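\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,enumitem,geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{remark}{Remark}

\newcommand{\df}{\textbf}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}

\title{Finitely dependent colouring via increasing paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Holroyd's theorem that $\Z^d$ has a finitely dependent proper $4$-colouring which is an isometry-equivariant finitary factor of an i.i.d.\ process, with an exponential tail bound on the coding radius. We split the edges into paths along which i.i.d.\ heights increase. Such paths are finite, so no finitary colouring of $\Z$ is needed. The same argument gives faster than exponential tails and, with more colours, an automorphism-invariant $1$-dependent colouring of any graph of bounded degree.
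\end{abstract}

\maketitle

\section{Introduction}

A random process $X=(X(v))$ on the vertices of a graph is a \df{$q$-colouring} if it takes values in a set of size $q$, such as $[q]:=\{1,\dots,q\}$, and adjacent vertices almost surely receive different values. It is \df{$k$-dependent} if its restrictions to any two sets at graph distance greater than $k$ are independent, and \df{finitely dependent} if this holds for some $k$. Unless otherwise stated, $\Z^d$ has its nearest-neighbour edges.

Holroyd and Liggett \cite{hl} discovered a stationary $1$-dependent $4$-colouring of $\Z$, and derived from it translation-invariant finitely dependent colourings of $\Z^d$. Those colourings treat the coordinate axes asymmetrically. Holroyd \cite[Theorem 1]{sym} removed the asymmetry by proving the following theorem, with an exponential bound on the tail. (Finitary factors are defined below.)

\begin{thm}\label{main}
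For every $d\geq 1$ there is an isometry-invariant finitely dependent $4$-colouring of $\Z^d$. It is an isometry-equivariant finitary factor of an i.i.d.\ process, and for some $c,C\in(0,\infty)$ depending on $d$ its coding radius $R$ satisfies
\[
\P(R>r)\leq C e^{-cr\log r},\qquad r\geq 1 .
\]
In particular $R$ has exponential tail.
\end{thm}

Our purpose is to give a simpler proof. It quotes no earlier result on colourings, and passes through just one intermediate process, which exists on any graph of bounded degree.

\begin{thm}\label{graph}
Let $G$ be a countable graph with degrees at most $\Delta$, where $\Delta\geq1$. There is a $1$-dependent $4^{\Delta^2}$-colouring of $G$ that is an automorphism-equivariant finitary factor of an i.i.d.\ process. Its coding radius at each vertex $v$ satisfies
\[
\P(R_v>n+1)\leq \frac{2\Delta^n}{(n+1)!},\qquad n\geq 1 .
\]
\end{thm}

Theorem~\ref{graph} answers Question 1 of \cite{sym}, which asks for an isometry-invariant $1$-dependent colouring of $\Z^d$. The tail bound in Theorem~\ref{main} answers Question 3, which asks whether exponential decay can be beaten. To our knowledge both answers are new. Four colours are necessary in Theorem~\ref{main} when $d\geq2$; see \cite{hsw}.

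\subsection*{Finitary factors}
Let $Z=(Z(v))$ be i.i.d.\ labels on the vertices of a graph, and let $X=f(Z)$ with $f$ measurable. Automorphisms act on configurations by $(\theta z)(v)=z(\theta^{-1}v)$. We call $f$ \df{automorphism-equivariant} if $f(\theta z)=\theta f(z)$ for all $\theta$ and $z$. The law of $X$ is then automorphism-invariant. The \df{coding radius} $R_v$ is the least $r$ such that $f(z)(v)=X(v)$ for every $z$ agreeing with $Z$ within distance $r$ of $v$. If each $R_v$ is almost surely finite then $X$ is a \df{finitary factor} of $Z$. Our labels will be countable families of independent variables. Such a family can be generated from one uniform variable on $[0,1]$, so uniform labels would serve equally well.

On $\Z^d$ we set $R=R_0$, and write $|\cdot|$ for the $1$-norm and $\|\cdot\|$ for the $\infty$-norm. The automorphisms of $\Z^d$ are its isometries, that is, signed permutations of the coordinates followed by translations. They preserve both distances.

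\section{Preliminaries and proof outline}

The proof in \cite{sym} starts from a theorem of Holroyd, Hutchcroft and Levy \cite{hhl}, who used Mallows permutations to construct a finitely dependent colouring of $\Z$ with exponential coding tail. A chain of seven processes (colourings, nets and tilings) follows, the last of which is supplied by a colour reduction theorem of Holroyd, Schramm and Wilson \cite{hsw}.

The closest work to ours is that of Tim\'ar \cite{timar} and Akbari et al.\ \cite{akbari}. They obtain symmetric finitely dependent colourings of bounded degree graphs by splitting the edges at random into paths and cycles, and colouring these separately. Tim\'ar's colouring is $2$-dependent and invariant, or $4$-dependent and finitary. For the finitary version he breaks the cycles using i.i.d.\ labels, and then applies the finitary colouring of $\Z$ from \cite{fin} to each path. To reach Holroyd's theorem by this route one would again call on \cite{hhl} for the tail and on \cite{hsw} for the four colours.

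We also split the edges into paths, but we make i.i.d.\ heights increase along each one. The paths are then short, so the first vertex of a path can choose the colours for all of it. This replaces \cite{fin} and \cite{hhl} by a bound on the probability that independent variables are in increasing order. Finite dependence survives because the Holroyd--Liggett laws for words of different lengths are consistent: a piece of a path is coloured in the same way whatever happens beyond its ends.

\subsection*{Steps of the construction}
\begin{enumerate}[label=(\roman*)]
\item \emph{Colour a finite path} (Section~\ref{init}). The law and the inductive argument are those of \cite{hl}, arranged so that one identity suffices.
\item \emph{Colour a bounded degree graph} (Section~\ref{sym}). Besides \cite{timar,akbari}, this borrows from Panconesi and Rizzi \cite{pr}, who orient edges by vertex identifiers and sort them by local numberings. Ranking neighbours to achieve equivariance appears in \cite[Section 4]{sym}. Colouring finite random clusters separately appears in the opening example of \cite{hsw}.
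\item \emph{Reduce to four colours on $\Z^d$} (Section~\ref{conc}). The idea of taking the parity of overlapping boxes is from \cite{hsw}; see also \cite[Section 8]{grids}. We choose centres and radii in one sweep, and read off the four colours from a formula.
\end{enumerate}

\section{Initial step}\label{init}

A \df{word} is a finite, possibly empty, sequence of letters from $[4]$. It is \df{proper} if no two consecutive letters are equal. Write $\widehat x_i$ for the word $x$ with its $i$th letter deleted. Set $P(\varnothing)=1$ and $D(\varnothing)=0$, and for a word $x$ of length $n\geq1$ define recursively
\[
D(x)=\sum_{i=1}^n P(\widehat x_i),\qquad
P(x)=\begin{cases}\dfrac{D(x)}{2(n+1)},& x\text{ proper},\\[6pt] 0,&\text{otherwise.}\end{cases}
\]

\begin{lemma}[\cite{hl}]\label{identity}
For all words $x$ and $y$, including empty ones,
\[
\sum_{a\in[4]}P(xay)=P(x)P(y).
\]
\end{lemma}

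\begin{proof}
We use induction on $m+n$, where $m$ and $n$ are the lengths of $x$ and $y$. We may assume that $x$ and $y$ are proper, since otherwise both sides vanish. We compute $\sum_a D(xay)$ in two ways. The deleted letter lies in $x$, is the middle letter, or lies in $y$, so the inductive hypothesis (not needed if $m=n=0$) gives
\[
\sum_a D(xay)=D(x)P(y)+4P(xy)+P(x)D(y).
\]
On the other hand, the letters $a$ for which $xay$ is proper contribute $2(m+n+2)\sum_aP(xay)$. If $a$ equals exactly one of its neighbours in $xay$ then $D(xay)=2P(xy)$, because only deleting one of those two equal letters can leave a proper word. If $a$ equals two neighbours then $D(xay)=0=P(xy)$. So the improper words $xay$ contribute $2P(xy)$ for each of $x,y$ that is non-empty. Comparing,
\begin{multline*}
2(m+n+2)\sum_aP(xay)\\
=\bigl[D(x)P(y)+2P(xy)\mathbf 1_{m=0}\bigr]+\bigl[P(x)D(y)+2P(xy)\mathbf 1_{n=0}\bigr].
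\end{multline*}
Whether or not $m=0$, the first bracket equals $2(m+1)P(x)P(y)$. Likewise the second equals $2(n+1)P(x)P(y)$, and the identity follows.
\end{proof}

\begin{cor}\label{pieces}
The restriction of $P$ to words of length $n$ is a probability measure $P_n$, supported on proper words. Under $P_n$, for any $A\subseteq[n]$, the subwords on the maximal intervals of $A$ are independent, and the subword on such an interval of length $\ell$ has law $P_\ell$.
\end{cor}

\begin{proof}
Sum $P(x)$ over the letters outside $A$, one at a time. By Lemma~\ref{identity}, each summation splits one factor in two. What remains is the product of $P$ over the maximal intervals of $A$. The case $A=\varnothing$ shows that the total mass is $1$.
\end{proof}

\section{Symmetrization}\label{sym}

\begin{proof}[Proof of Theorem~\ref{graph}]
Call an element of $[\Delta]^2$ a \df{type}. The label of a vertex $v$ consists of the following independent variables:
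\begin{itemize}
\item a \df{height} $U(v)$, uniform on $[0,1]$;
\item a uniformly random permutation $\sigma_v$ of $[\Delta]$;
\item for each type $\tau$ and each $n\geq1$, a word $W(v,\tau,n)$ with law $P_n$.
\end{itemize}

\emph{Construction.}
Each vertex $v$ ranks its neighbours by height and shuffles the ranks. That is, it gives the neighbour $u$ the number
\[
p_v(u)=\sigma_v\bigl(\#\{w\sim v: U(w)\leq U(u)\}\bigr).
\]
Almost surely the heights are distinct, so each $p_v$ is injective. Direct every edge from its lower end $u$ to its higher end $v$, and give it the type $(p_u(v),p_v(u))$.

Fix a type $\tau$. By injectivity, each vertex has at most one outgoing and at most one incoming edge of type $\tau$. Since heights increase along edges, there are no directed cycles. Hence the edges of type $\tau$ partition the vertex set into directed paths, possibly with just one vertex. We call these \df{$\tau$-strands}. We will see shortly that they are almost surely finite.

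Write the word $W(v_1,\tau,n)$ along each $\tau$-strand $v_1\to\dots\to v_n$, and let $Y_\tau(v)$ be the letter that lands on $v$. Put
\[
Y(v)=\bigl(Y_\tau(v):\tau\in[\Delta]^2\bigr).
\]
The ends of an edge of type $\tau$ receive consecutive letters of a proper word, so they differ in coordinate $\tau$. Thus $Y$ is a $4^{\Delta^2}$-colouring.

To define the map on null events too, leave an edge without a type if its ends have equal heights or if either end gives it the same number as another edge, and write $1$s along infinite strands. The rule refers only to adjacency and the labels, so it is automorphism-equivariant.

\emph{Coding radius.}
At most $\Delta^n$ self-avoiding paths with $n$ edges start at $v$, and each has monotone heights with probability $2/(n+1)!$. So with probability at least $1-2\Delta^n/(n+1)!$ there is no such monotone path. In that case all strands through $v$ lie within distance $n-1$ of $v$. The type of an edge is determined by the labels within distance $1$ of its ends. Hence these strands, and $Y(v)$, are determined by the labels within distance $n+1$ of $v$. This proves the tail bound, and letting $n\to\infty$ shows that all strands are almost surely finite.

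\emph{One-dependence.}
Let $S(v)=(U(v),p_v)$. Given all the heights, the $p_v$ are independent, and $p_v$ is a uniformly random injection from the neighbours of $v$ to $[\Delta]$. This conditional law does not involve the heights, so the variables $S(v)$ are independent.

For a finite set $A$ of vertices, the type-$\tau$ edges with both ends in $A$ partition $A$ into directed paths, which we call the \df{$\tau$-pieces} of $A$. They are determined by $S|_A$. They are also exactly the maximal intervals in which $A$ meets the $\tau$-strands. Given $S$, the words written on the strands (of all types) are independent, with the laws $P_n$ of the appropriate lengths. Corollary~\ref{pieces} therefore gives, for any configuration $y$,
\[
\P\bigl(Y|_A=y|_A\bigm| S\bigr)=\prod_{\tau}\ \prod_{\tau\text{-pieces $I$ of $A$}}P(y_\tau|_I)=:\phi_A ,
\]
where $y_\tau|_I$ is read in the direction of $I$. Note that $\phi_A$ is a function of $S|_A$.

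If $A$ and $B$ are finite sets at distance greater than $1$, then the pieces of $A\cup B$ are those of $A$ together with those of $B$. So $\phi_{A\cup B}=\phi_A\phi_B$, and the two factors are independent. Taking expectations shows that $Y|_A$ and $Y|_B$ are independent. Independence for infinite sets follows from that for their finite subsets.
\end{proof}

\begin{remark}
The permutations $\sigma_v$ are not needed for Theorem~\ref{main}. Without them, $\phi_A$ is a function of the heights within distance $1$ of $A$, and $Y$ is $2$-dependent.
\end{remark}

\section{Concluding steps}\label{conc}

The reduction to four colours is deterministic. Let
\[
L=2d\cdot 8^d+1,
\]
and let $H$ be the graph on $\Z^d$ in which distinct $u,v$ are adjacent when $\|u-v\|\leq 4L$.

\begin{prop}\label{four}
For each $q$ there is an isometry-equivariant map $F$, from $[q]$-valued to $\{0,1\}^2$-valued configurations on $\Z^d$, that takes proper colourings of $H$ to proper colourings of $\Z^d$. The value $F(y)(v)$ depends only on the $y(u)$ with $\|u-v\|\leq 4Lq$.
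\end{prop}

\begin{proof}
Let $y$ be a proper $q$-colouring of $H$. A \df{box} is a set $\{v\in\Z^d:\|v-s\|\leq r\}$ with centre $s\in\Z^d$ and integer radius $r\in[L,2L)$. It \df{cuts} an edge of $\Z^d$ if it contains exactly one end. If the edge is parallel to the $i$th axis and has midpoint $z$, this implies
\begin{equation}\label{cut}
\|z-s\|=|z_i-s_i|=r+\tfrac12 .
\end{equation}
In particular, boxes whose centres are at $\infty$-distance at least $4L$ are disjoint and cut no common edge.

We place boxes in rounds $t=1,\dots,q$. In round $t$, each site $s$ with $y(s)=t$ that lies in no earlier box becomes the centre of a new box. Its radius is the smallest for which it cuts no edge cut by an earlier box.

We check that such a radius exists. Any two centres are more than $L$ apart in $\|\cdot\|$: if they come from different rounds then the later lies outside the box of the earlier, and if they come from the same round then they have the same colour. The sites $u$ with $\|u-s\|<4L$ are covered by $8^d$ cubes with $L$ sites to a side, and each of these cubes contains at most one centre. So at most $8^d$ earlier boxes are relevant. One with centre $s'$ and radius $r'$ rules out at most $2d$ radii $r$, since by \eqref{cut} a common cut edge forces
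\[
r+\tfrac12=\bigl|s'_i\pm(r'+\tfrac12)-s_i\bigr|
\]
for some $i$ and some sign. As $L>2d\cdot8^d$, one of the $L$ radii remains.

Centres from the same round are more than $4L$ apart, so their boxes are disjoint and cut no common edge. Thus, after round $q$, \emph{each edge is cut by at most one box}. Also \emph{each site $v$ lies in some box}, since this is true after round $y(v)$. Let $N(v)$ be the number of boxes containing $v$, let $s(v)$ be the centre of the earliest of them, and define
\[
F(y)(v)=\bigl(N(v),\ |v-s(v)|\bigr) \bmod 2 .
\]
Let $uv$ be an edge of $\Z^d$. If a box cuts it, then $N(u)$ and $N(v)$ differ by $1$. If not, then $u$ and $v$ lie in the same boxes, so $s(u)=s(v)$, and $|u-s(u)|$ and $|v-s(v)|$ differ by $1$. Either way $F(y)(u)\neq F(y)(v)$.

The procedure commutes with isometries. What happens at $s$ in round $t$ depends only on $y(s)$ and on the earlier boxes centred within $\infty$-distance $4L$ of $s$. By induction, it depends only on $y$ within $\infty$-distance $4L(t-1)$ of $s$. Hence $F(y)(v)$ is a function of the pattern of $y$ within $\infty$-distance $4Lq$ of $v$. Finally, extend $F$ to all configurations by assigning the value $(0,0)$ to any such pattern that occurs in no proper $q$-colouring of $H$.
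\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The graph $H$ has degree $\Delta=(8L+1)^d-1$. Let $Y$ be its colouring from Theorem~\ref{graph}, with $q=4^{\Delta^2}$ colours, and let $X=F(Y)$. By Proposition~\ref{four}, $X$ is a $4$-colouring of $\Z^d$. Isometries of $\Z^d$ are automorphisms of $H$, so $X$ is an isometry-equivariant factor of the labels, and its law is isometry-invariant.

If two sets are at $\infty$-distance greater than $4L(2q+1)$, then the restrictions of $X$ to them are functions of $Y$ on two sets at $H$-distance greater than $1$, and so are independent. Since $|\cdot|\leq d\|\cdot\|$, the process $X$ is $4dL(2q+1)$-dependent.

The colour $X(0)$ is determined by $Y$ at $(8Lq+1)^d$ sites. If the coding radius of $Y$ in $H$ is at most $n+1$ at each of them, then $X(0)$ is determined by the labels within $\infty$-distance $4L(q+n+1)$ of $0$. By a union bound,
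\[
\P\bigl(R>4dL(q+n+1)\bigr)\leq (8Lq+1)^d\,\frac{2\Delta^n}{(n+1)!},\qquad n\geq1 .
\]
The claimed tail bound follows because $n!\geq(n/e)^n$.
\end{proof}

\subsection*{Bounding the dependence distance}
The proof gives the explicit value $k=4dL(2q+1)$. Since $\Delta=2^{O(d^2)}$, this is at most doubly exponential in $d^2$. Its size is entirely due to the reduction to four colours: Theorem~\ref{graph} applied to $\Z^d$ itself gives $k=1$ with $4^{4d^2}$ colours.

\section*{Open Questions}

\begin{enumerate}
\item How many colours does an isometry-invariant $1$-dependent colouring of $\Z^d$ need? The answer is at most $4^{4d^2}$, and at least $(d+1)^{d+1}/d^d$ by \cite{hl}.
\item How fast can the tail of the coding radius of a finitely dependent colouring decay? By \cite{hsw} no finitary colouring does better than the reciprocal of a tower function. Can this rate be attained together with finite dependence?
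\end{enumerate}

\end{document}
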